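\documentclass{amsart}
\usepackage{amssymb,mathtools}

\newtheorem{theorem}{Theorem}
\newtheorem{pretheorem}{Theorem}
\renewcommand{\thepretheorem}{\Alph{pretheorem}}
\newtheorem{lemma}{Lemma}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\Sing}{\mathfrak{S}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\sumstar}{\sideset{}{^*}\sum}

\begin{document}

\title[A prime plus a square in short intervals]
{On the Hardy--Littlewood formula for\\ a prime plus a square in short intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hardy and Littlewood conjectured an asymptotic formula for the number of
ways to write a non-square $N$ as a prime plus a square. Mikawa (1993) and
Perelli and Pintz (1995) proved it for almost all $N\in(X,X+H]$ when
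$H\ge X^{\frac12+\epsilon}$. For shorter intervals, Languasco and Zaccagnini
(2017) and Suzuki (2018) evaluated the mean number of representations.
We prove unconditionally that the conjectured formula itself holds for
almost all $N\in(X,X+H]$ as soon as $H\ge X^{\frac{7}{18}+\epsilon}$.
The main ingredient is a bilinear estimate for the sparse set of integers $N-n^2$.
\end{abstract}
\maketitle

\section{Introduction}

Consider the weighted number of representations
\[
R(N)=\sum_{p+n^2=N}\log p,
\]
where $p$ is a prime and $n$ is a positive integer.
Conjecture~H of Hardy and Littlewood~\cite{HL} predicts that
\begin{equation}\label{HL}
R(N)\sim\Sing(N)\sqrt N,\qquad
\Sing(N)=\prod_{p>2}\Bigl(1-\frac{(N/p)}{p-1}\Bigr),
\end{equation}
as $N\to\infty$ through non-squares. Miech~\cite{Miech} established
\eqref{HL} for almost all $N$. The next question is how short an interval
can be if almost all of its elements are still to satisfy \eqref{HL}.

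\begin{pretheorem}[Mikawa~\cite{Mikawa}, Perelli and Pintz~\cite{PP}]\label{thm:A}
Let $C,\epsilon>0$ and $X^{\frac12+\epsilon}\le H\le X$. Then
$|R(N)-\Sing(N)\sqrt N|<\sqrt N(\log N)^{-C}$
for all but $O_{C,\epsilon}(H(\log X)^{-C})$ non-squares $N\in(X,X+H]$.
\end{pretheorem}

The exponent $\frac12$ marks a change in the nature of the problem.
The numbers $N-n^2$ with $X<N\le X+H$ cover $O(HX^{\frac12})$ positive integers,
so for smaller $H$ we have to count primes in a sparse set.
The usual treatment of the minor arcs, by Weyl's inequality and Parseval's identity,
then fails. The generalized Riemann hypothesis, whose recently announced
proof is described in~\cite{Banks}, does not repair this step.

Two weaker statements are available below the square root.
If one asks only for the existence of a representation, one may take $n$ small,
and the exponent $\frac7{24}$ is admissible~\cite{Mikawa,PP}.
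Alternatively, one may sum $R(N)$ over the interval, which allows the errors
for different $N$ to cancel. Languasco and Zaccagnini~\cite{LZ} evaluated this sum
for $H$ slightly below $X^{\frac12}$, and for $H\ge X^{\frac14+\epsilon}$
under the Riemann hypothesis. The following result is our starting point.

\begin{pretheorem}[Suzuki~\cite{Suzuki}]\label{thm:B}
Let $\Theta=\frac{32-4\sqrt{15}}{49}=0.3368\cdots$.
If $X^{\Theta+\epsilon}\le H\le X^{1-\epsilon}$, then
$\sum_{X<N\le X+H}R(N)\sim HX^{\frac12}$.
\end{pretheorem}

Suzuki names the shortening of the interval in Theorem~\ref{thm:A}
as an aim of the subject. We lower the exponent
from $\frac12$ to $\frac7{18}=0.3888\cdots$.

\begin{theorem}\label{thm:main}
Let $\epsilon>0$, $X\ge16$ and $X^{\frac7{18}+\epsilon}\le H\le X$. Then
\[
\sum_{\substack{X<N\le X+H\\ N\ \mathrm{not\ a\ square}}}
\bigl|R(N)-\Sing(N)\sqrt N\bigr|
\ll HX^{\frac12}\,\frac{\log\log X}{\log X},
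\]
where the implicit constant depends on $\epsilon$.
\end{theorem}

\begin{theorem}\label{thm:almost}
Under the same hypotheses, we have
\[
R(N)=\Sing(N)\sqrt N\,\bigl(1+O((\log X)^{-\frac12})\bigr)
\]
for all but $O_\epsilon(H(\log X)^{-\frac13})$ integers $N\in(X,X+H]$.
\end{theorem}

Both theorems are proved in Section~\ref{sec:proof}.
Their logarithmic savings are smaller than in Theorem~\ref{thm:A},
for a reason explained in Section~\ref{sec:comparison}.
We use only classical information on the zeros of $L$-functions.

The closest recent work is that of Grimmelt, Merikoski, Pandey and
Pascadi~\cite{GMPP}, who go below the square-root range for primes $n^2+h$
with small shifts $h\le H$. In our problem the shift $N$ is as large as the
primes being counted. For recent work on the exceptional set in long
intervals, see Zhao~\cite{Zhao} and Pintz and Alth\"ofer~\cite{PA}.

We compare the squares with a major arc model.
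Vaughan's identity and a device from Harman's sieve~\cite{Harman} reduce the
comparison to bilinear sums over $ab+n^2=N$ with $X^{\frac13}<b<X^{\frac12}$.
The substitution $n\mapsto n+2\sigma b$ preserves $N$ and $b$.
Cauchy's inequality therefore removes the unknown coefficients attached to
these two variables and leaves a sparse graph on the values of $a$.
After a second differencing, in $b$, this graph is locally a sum of translations
multiplied by additive characters. We bound that sum by a spacing inequality
in the spirit of the double large sieve of Bombieri and Iwaniec~\cite{BI}.

\section{Notations and conventions}

We write $e(x)=\exp(2\pi ix)$, and $\|x\|$ for the distance from $x$ to $\mathbb Z$.
The symbols $\Lambda,\mu,\varphi,\tau$ and the Dirichlet convolution $*$ have
their usual meanings, and $b\sim B$ means $B<b\le2B$.
A starred sum runs over reduced residues. Fourier transforms on $\mathbb Z$
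and on $\mathbb R$ are taken with the kernel $e(-\zeta x)$.
A factor $X^{o(1)}$ in an upper bound stands for $O_c(X^c)$ for every $c>0$.
Implicit constants may depend on $\epsilon$ and on the order of a derivative,
and they need not be effective.

By covering a longer interval with short ones, we may assume that $X$ is large and
\[
0<\epsilon\le\tfrac1{100},\qquad H=X^{\frac7{18}+\epsilon}.
\]
We put $I=(X,X+H]\cap\mathbb Z$ and
\[
L=\log X,\quad K=\frac{X^{\frac12}}{H}=X^{\frac19-\epsilon},\quad
Z=\lceil L^{C_0}\rceil,\quad Q=Z^{100},\quad T=X^{\frac12}Z^2.
\]
Here $C_0$ is a large absolute constant, chosen in Lemma~\ref{lem:II}.
The exponent in $L^{O(1)}$ never depends on $C_0$.
We let $\iota$ be the indicator function of the positive integers with no prime
factor $\le X^{\frac1{10}}$. It is completely multiplicative.

We fix smooth functions $U,V,W\colon\mathbb R\to[0,1]$ as follows.
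The function $V$ equals $1$ on $[1,2]$ and is supported in $[\frac12,3]$.
The function $W$ equals $1$ on $[0,1]$ and is supported in $[-1,2]$.
Finally, $U(n)=1$ if $2L^{-1}\le nX^{-\frac12}\le1-2L^{-1}$,
$U(n)=0$ unless $L^{-1}\le nX^{-\frac12}\le1-L^{-1}$,
and $U^{(j)}\ll(LX^{-\frac12})^j$.

The large sieve, the upper bound sieve, Siegel's theorem and the
Siegel--Walfisz theorem are used in their standard forms; see~\cite{IK}.

\section{Preliminary lemmas}

We begin with the classical estimates for exponential sums.

\begin{lemma}\label{lem:vdC}
\textup{(i)} If $z_t$ is supported on at most $Y$ consecutive integers and
$M\le Y$ is a positive integer, then
\[
\Bigl|\sum_tz_t\Bigr|^2\le\frac{2Y}{M}\sum_{|\sigma|<M}
\Bigl(1-\frac{|\sigma|}M\Bigr)\sum_tz_t\overline{z_{t+\sigma}}.
\]
\textup{(ii)} Let $\phi$ be a smooth real function on an interval of length $Y$,
and let $n$ run over the integers of this interval.
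If $\phi'$ is monotonic and $\|\phi'\|\ge\lambda>0$, then $\sum e(\phi(n))\ll\lambda^{-1}$.
If $0<\lambda\le|\phi''|\le c\lambda$ with $\lambda\le1$, then
$\sum e(\phi(n))\ll cY\lambda^{\frac12}+\lambda^{-\frac12}$.
\end{lemma}
\begin{proof}
These are van der Corput's inequality, the Kusmin--Landau inequality and the
second derivative test; see~\cite[Chapter~2]{GK}.
\end{proof}

The next lemma is our spacing inequality. Its point is the factor $h^{-\frac12}$,
which is gained because the frequencies lie in a short interval.

\begin{lemma}\label{lem:TF}
Let $1\le h\le S$ and $f,g\in\ell^2(\mathbb Z)$, with $f$ supported in an interval
of length $S$. Let $(v_r,\omega_r)$ be a finite family in $\mathbb Z\times\mathbb R$,
with all $\omega_r$ in an interval of length $\frac1{2h}$.
Let $\cN$ be the number of pairs $(r,r')$ such that $|v_r-v_{r'}|\le h$ and
$|\omega_r-\omega_{r'}|\le S^{-1}$. Then
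\[
\sum_r\Bigl|\sum_af(a)\overline{g(a+v_r)}e(\omega_ra)\Bigr|
\ll\Bigl(\frac{S\cN}{h}\Bigr)^{\frac12}\|f\|_2\|g\|_2.
\]
\end{lemma}
\begin{proof}
After multiplying $f$ by a character, we may assume $0\le\omega_r\le\frac1{2h}$.
A dilated Fej\'er kernel provides a real function $\chi$ on $\mathbb Z$ such that
$\chi\ge1$ on the support of $f$, $\|\chi\|_2^2\ll S$, and
$\widehat\chi(\zeta)=0$ for $\|\zeta\|>\frac1{4S}$.
It suffices to show, for arbitrary $|c_r|=1$, that
\[
\mathcal Kg(a)=\chi(a)\sum_rc_re(-\omega_ra)g(a+v_r)
\]
satisfies $\|\mathcal Kg\|_2^2\ll S\cN h^{-1}\|g\|_2^2$.

Divide $\mathbb R/\mathbb Z$ into $\lceil h\rceil$ equal arcs $\mathfrak a$,
and write $g=\sum g_{\mathfrak a}$ with $\widehat g_{\mathfrak a}$ supported on $\mathfrak a$.
The Fourier transform of $\mathcal Kg_{\mathfrak a}$ is supported within $h^{-1}$ of $\mathfrak a$.
Hence $\|\mathcal Kg\|_2^2\ll\sum\|\mathcal Kg_{\mathfrak a}\|_2^2$.
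By Fourier inversion and Cauchy's inequality,
\[
\|\mathcal Kg_{\mathfrak a}\|_2^2\le\|g_{\mathfrak a}\|_2^2
\sum_a\chi(a)^2\int_{\mathfrak a}\Bigl|\sum_rc_re(\zeta v_r-\omega_ra)\Bigr|^2d\zeta.
\]
Majorize the indicator function of $\mathfrak a$ by a trigonometric polynomial of degree
at most $h$ with coefficients $O(h^{-1})$, and expand the square.
Only the pairs counted by $\cN$ survive, and each contributes $O(S/h)$.
\end{proof}

We turn to the local densities of the squares.
Let $\varrho(m;r)$ be the number of solutions of $x^2\equiv m\pmod r$, and put
\[
\fg_r(m)=\sumstar_{y\bmod r}\gamma(y,r)e\Bigl(-\frac{ym}r\Bigr),\qquad
\gamma(y,r)=\frac1r\sum_{x\bmod r}e\Bigl(\frac{yx^2}r\Bigr).
\]
Then $|\gamma(y,r)|^2\le2/r$ and $\varrho(m;c)=\sum_{r\mid c}\fg_r(m)$.
In particular, $\fg_r(m)$ is multiplicative in $r$, $\fg_2(m)=0$, and
$\fg_p(m)=(m/p)$ for odd $p$. Since $\varrho(m;p^j)\le4(m,p^j)^{\frac12}$,
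both $\varrho(m;r)$ and $|\fg_r(m)|$ are at most $\tau(r)^2(m,r)^{\frac12}$. Thus
\begin{equation}\label{local}
\sum_{N\in I}\bigl(\varrho(N-z;r)+|\fg_r(N-z)|\bigr)\ll\tau(r)^3H
\qquad(r\le X^{\frac12},\ z\in\mathbb Z).
\end{equation}

\begin{lemma}\label{lem:tail}
Let $q\le Z$. For $Q<r\le X^{\frac12}$, let $z$ run over the multiples of
$r/(r,q)$ modulo $r$, and suppose that $\sum_z|\lambda(r,z)|\le\tau(r)/r$. Then
\[
\sum_{N\in I}\Bigl|\sum_{r,z}\lambda(r,z)\fg_r(N-z)\Bigr|\ll HQ^{-\frac13}.
\]
\end{lemma}
\begin{proof}
By the dual form of the additive large sieve, the part with $r\le X^{\frac16}$
has square sum over $I$ of size
$\ll(H+X^{\frac13})\sum_{r>Q}\tau(r)^2r^{-2}\ll HQ^{-\frac23}$.
This is sufficient by Cauchy's inequality.

For $r>X^{\frac16}$, write $r=r_1r_2$, where $r_1$ is the product of the primes
$p\nmid2q$ dividing $r$ exactly once. Then $r_1\mid z$, so that
$\fg_r(N-z)=(N/r_1)\fg_{r_2}(N-z)$. Put $c=10^{-4}$.
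Since $r_2$ is a squarefull number times a divisor of $2q$, the terms with
$r_2>X^c$ contribute $\ll HX^{-\frac c2+o(1)}$ by \eqref{local}.

In the other terms, fix $r_2$ and $z\bmod r_2$, and bound $\fg_{r_2}$ trivially.
This costs $X^{3c}$ and leaves
\[
\sum_{N\in I}\Bigl|\sum_{X^{1/7}<r_1\le X^{1/2}}\lambda'(r_1)\Bigl(\frac N{r_1}\Bigr)\Bigr|,
\qquad\lambda'(r_1)\ll\frac{X^{o(1)}}{r_1}.
\]
By Burgess~\cite{Burgess}, a non-principal character of modulus at most $X$
has sum $\ll H^{\frac12}X^{\frac3{16}+o(1)}\ll HX^{-\frac1{144}}$ over $I$.
Cauchy's inequality therefore bounds the last sum by $HX^{-\frac1{288}+o(1)}$,
and $3c<\frac1{288}$.
\end{proof}

Let $\Sing_Y(N)=\sum_{r\le Y}\mu(r)\fg_r(N)/\varphi(r)$.
We complete this series by the familiar zero-density argument;
compare~\cite[Section~3]{Zhao}.

\begin{lemma}\label{lem:sing}
We have
\[
\sum_{N\in I}|\Sing_Q(N)|\ll H,\qquad
\sum_{\substack{N\in I\\N\ \mathrm{not\ a\ square}}}|\Sing(N)-\Sing_Q(N)|\ll HL^{-1}.
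\]
Moreover, $\Sing(N)\gg(\log L)^{-1}$ for all but $O(X^{\frac1{10}})$ integers $N\in I$.
\end{lemma}
\begin{proof}
The first bound follows from the large sieve as above.
By Lemma~\ref{lem:tail}, we may replace $Q$ by $X^{\frac12}$ in the second.

For a non-square $N$, let $\chi_N$ be the primitive character attached to
$\mathbb Q(\sqrt N)$. As $H<X^{\frac12}$, distinct $N\in I$ give distinct characters.
Montgomery's density theorem~\cite[Theorem~12.2]{Montgomery} states that the
primitive $L$-functions of conductor $\le Y_1$ have in total
$\ll(Y_1^2Y_2)^{\frac{3(1-\alpha)}{2-\alpha}}(\log Y_1Y_2)^{O(1)}$ zeros with
$\Re s\ge\alpha\ge\frac12$ and $|\Im s|\le Y_2$. So, apart from $O(X^{\frac1{10}})$ values of $N$,
the function $L(s,\chi_N)$ has no zero with $\Re s\ge0.99$ and $|\Im s|\le X$.
The excluded values are harmless, since $\Sing(N)\ll X^{o(1)}$ by Siegel's theorem.

For the other $N$, the Borel--Carath\'eodory and three circles theorems give
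$L(s,\chi_N)^{-1}\ll X^{o(1)}$ for $\Re s\ge0.995$ and $|\Im s|\le X/2$.
The series $\sum_r\mu(r)\fg_r(N)\varphi(r)^{-1}r^{-s}$ equals $L(1+s,\chi_N)^{-1}$
times an Euler product which is holomorphic and $\ll X^{o(1)}$ for $\Re s\ge-\frac14$.
Its value at $s=0$ is $\Sing(N)$. Perron's formula now gives
$\Sing_{X^{1/2}}(N)=\Sing(N)+O(X^{-\frac1{500}})$.
The same zero-free region allows us to truncate the Euler product of $L(1,\chi_N)$
at $L^{O(1)}$, up to a bounded factor~\cite[Lemma~2.1]{GS}.
Mertens' theorem then gives the last assertion.
\end{proof}

\section{Preliminary calculations}

Let $\theta(m)=U(n)$ if $m=n^2$ with $n\ge1$, and $\theta(m)=0$ otherwise.
Our model for $\theta$ is
\[
\theta^\sharp(m)=u(m)\sum_{r\le Q}\fg_r(m),\qquad u(m)=\frac{U(\sqrt m)}{2\sqrt m},
\]
where $u(m)=0$ for $m\le0$. For an arithmetic function $\phi$, put
\[
\cE(\phi)=\sum_{N\in I}\Bigl|\sum_m\phi(m)\bigl(\theta(N-m)-\theta^\sharp(N-m)\bigr)\Bigr|.
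\]
This is a seminorm, and it involves only the values $\phi(m)$ with $X/L\le m\le X$.

\begin{lemma}\label{lem:red}
The sum in Theorem~\ref{thm:main} is $\ll\cE(\iota\Lambda)+HX^{\frac12}L^{-1}$.
\end{lemma}
\begin{proof}
There are $O(X^{\frac12}/L)$ relevant values of $n$ with $U(n)\ne1$.
Each contributes $O(H)$ to $\sum_{N\in I}R(N)$, by the Brun--Titchmarsh inequality.
For each proper prime power $m$, at most one $N\in I$ has $\theta(N-m)\ne0$.
Hence we may replace $R(N)$ by $\sum_m\iota(m)\Lambda(m)\theta(N-m)$.
On the other hand, the Siegel--Walfisz theorem gives
\[
\sum_m\iota(m)\Lambda(m)\theta^\sharp(N-m)=\Sing_Q(N)\int U(n)\,dn+O(X^{\frac12}L^{-1}).
\]
The integral is $\sqrt N(1+O(L^{-1}))$, and Lemma~\ref{lem:sing} finishes the proof.
\end{proof}

We next treat linear sums.

\begin{lemma}\label{lem:I}
Let $\frac12\le B\le X^{\frac12}Z^{-20}$, and let $|\beta|\le\tau$ be supported on $b\sim B$.
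Let $\alpha(a)=F(a)1_{a\equiv x\,(\mathrm{mod}\,q)}$, where $q\le Z$ and
$F^{(j)}\ll T^{-j}$ on $[X/(2BL),X/B]$ for every $j\ge0$. Then
\[
\cE(\alpha*\beta)\ll HX^{\frac12}Z^{-10}.
\]
\end{lemma}
\begin{proof}
Put $\mathcal J_b(N)=\int U(n)F((N-n^2)/b)\,dn$.
The $j$-th derivative of the integrand is $\ll(BZ^2)^{-j}$.
Poisson summation in $n$ modulo $qb$ gives
\[
\sum_a\alpha(a)\theta(N-ab)
=\frac{\varrho(N-xb;qb)}{qb}\bigl(\mathcal J_b(N)+O(X^{\frac12}Z^{-20})\bigr).
\]
The mean of $\fg_r(N-ab)$ over $a\equiv x\pmod q$ is $\fg_r(N-xb)$ if $r\mid qb$,
and is zero otherwise. The weight $F(a)u(N-ab)$ is smooth on the scale $X^{\frac12}$.
Thus Poisson summation in $a$ gives
\[
\sum_a\alpha(a)\theta^\sharp(N-ab)
=\frac{\mathcal J_b(N)}{qb}\sum_{r\mid qb,\ r\le Q}\fg_r(N-xb)+O(X^{-10}).
\]
Also $\mathcal J_b(N)=\mathcal J_b(X)+O(X^{\frac25})$.
All these errors are acceptable by \eqref{local}. What remains is
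\[
\sum_{N\in I}\Bigl|\sum_{r>Q}\ \sum_{b:\,r\mid qb}
\frac{\beta(b)\mathcal J_b(X)}{qb}\,\fg_r(N-xb)\Bigr|.
\]
For given $r$, the variable $b$ is a multiple of $r/(r,q)$, and the absolute values
of the coefficients add up to $O(X^{\frac12}L\tau(r)/r)$. Now apply Lemma~\ref{lem:tail}.
\end{proof}

Products of two nearly equal factors will be estimated by a sieve.

\begin{lemma}\label{lem:middle}
Let $\alpha$ be the restriction of $\iota$ or of $\iota\Lambda/L$ to
$(X^{\frac12}Z^{-21},X^{\frac12}Z^{21}]$, and let $|\beta|\le\iota$. Then
\[
\cE(\alpha*\beta)\ll HX^{\frac12}L^{-2}\log L.
\]
\end{lemma}
\begin{proof}
Only $X^{\frac12}Z^{-22}\le b\le X^{\frac12}Z^{21}$ occurs, and
$\sum\iota(b)/b\ll L^{-1}\log L$ over this range.
Let $c=bd$ with $d\le X^{\frac1{20}}$.
Poisson summation in $m$, together with the bound
$\sum_{n\le X^{1/2}}e(ln^2/c)\ll X^{o(1)}(c\,(l,c))^{\frac12}$ for incomplete Gauss sums, gives
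\[
\sum_{n\le X^{1/2}}\ \sum_{m\equiv0\,(\mathrm{mod}\,c)}W\Bigl(\frac{m+n^2-X}H\Bigr)
=\frac{\widehat W(0)H\lfloor X^{\frac12}\rfloor}{c}+O(X^{o(1)}c^{\frac12}).
\]
The errors add up to $O(X^{\frac13})$ over $d$. The upper bound sieve therefore yields
$\sum_{N\in I}\sum_a\iota(a)\theta(N-ab)\ll HX^{\frac12}/(bL)$.
This settles the contribution of $\theta$.

The Siegel--Walfisz theorem applies to $\alpha$; for $\iota$, apply it to the largest
prime factor. Since $b$ is coprime to every $r\le Q$, we obtain
\[
\sum_{a,b}\alpha(a)\beta(b)\theta^\sharp(N-ab)
=\Sing_Q(N)\sum_{a,b}\alpha(a)\beta(b)u(N-ab)+O(X^{\frac12}L^{-2}).
\]
Sieving in intervals of length $X^{\frac14}$ shows that
$\sum_a\iota(a)u(N-ab)\ll X^{\frac12}/(bL)$.
The first bound of Lemma~\ref{lem:sing} completes the proof.
\end{proof}

\section{Detection of the cancellation in the bilinear sums}\label{sec:cancel}

Throughout this section, $\sigma$ is an integer and
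\begin{equation}\label{range}
X^{\frac13}L^{-2}\le B\le X^{\frac12}Z^{-20},\quad
A=\frac XB,\quad P=\frac{X^{\frac12}}B,\quad1\le|\sigma|\le Z^{10}.
\end{equation}
Note that $AB/K=HX^{\frac12}$. We fix $\delta>0$ sufficiently small in terms of $\epsilon$.
We write $Y_1\lesssim Y_2$ if $Y_1\ll X^{C\delta}Y_2$ with an absolute constant $C$,
and $Y_1\approx Y_2$ if $Y_1\lesssim Y_2\lesssim Y_1$.

For real $a,b,s$, let
\[
w(a,b,s)=w_\sigma(a,b,s)=V\Bigl(\frac bB\Bigr)U(s-\sigma b)U(s+\sigma b)
W\Bigl(\frac{ab+(s-\sigma b)^2-X}H\Bigr).
\]
This weight has the symmetry
\begin{equation}\label{symmetry}
w_\sigma(a,b,s)=w_{-\sigma}(a-4\sigma s,b,s).
\end{equation}
On its support we have $0\le s\le X^{\frac12}$ and $X/L\le ab\le X-X/(2L^2)$,
and both $a$ and $a-4\sigma s$ lie in $[A/(3L),2A]$. The divisor bound gives
\begin{equation}\label{mass}
\sum_{a,b,s\in\mathbb Z}w(a,b,s)\ll X^{o(1)}AB/K.
\end{equation}

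Put $k(a,s)=\int w(a,b,s)\,db$. Let $b(a,s,t)$ be the positive root of
$ab+(s-\sigma b)^2=X+tH$. Then $k(a,s)=\int W(t)k(a,s,t)\,dt$, where
\[
k(a,s,t)=\frac{H\,V(b/B)U(s-\sigma b)U(s+\sigma b)}{a-2\sigma(s-\sigma b)}
\quad\text{at }b=b(a,s,t).
\]
The denominator is $\asymp a$ by \eqref{range}. Hence both functions $k$ satisfy
\begin{equation}\label{k}
|k|+X^{\frac12}|\partial_sk|+A|\partial_ak|\ll L^{O(1)}H/A.
\end{equation}
We shall compare the two forms
\begin{align*}
\cT_\sigma(f,g)&=\sum_{a,b,s\in\mathbb Z}f(a)\overline{g(a-4\sigma s)}\,w(a,b,s),\\
\cT^0_\sigma(f,g)&=\sum_{a,s\in\mathbb Z}f(a)\overline{g(a-4\sigma s)}\,k(a,s).
\end{align*}
The rest of the section is devoted to the following estimate.

\begin{lemma}\label{lem:key}
Assume \eqref{range}. For all $f,g\colon\mathbb Z\to\mathbb C$ with $|f|,|g|\le1$,
\[
\cT_\sigma(f,g)=\cT^0_\sigma(f,g)+O(HX^{\frac12-\frac\delta3}).
\]
\end{lemma}

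Large values of $B$ can be treated directly.

\begin{lemma}\label{lem:large}
Lemma~\ref{lem:key} holds if $B\ge X^{\frac5{12}}$.
\end{lemma}
\begin{proof}
Apply Poisson summation in $b$. The zero frequency gives $\cT_\sigma^0$.
As $\partial_b^jw\ll X^{o(1)}(A/H)^j$, the frequencies $|l|>X^\delta A/H$ are negligible.
For each remaining $l\ne0$ and each $t$, we have to estimate
\[
\sum_{a\equiv a'\,(\mathrm{mod}\,4\sigma)}f(a)\overline{g(a')}\,k(a,s,t)e(-lb(a,s,t)),
\qquad s=\frac{a-a'}{4\sigma}.
\]
With $N=X+tH$, we have
\[
b=\frac{2\sqrt{aa'+4\sigma^2N}-a-a'}{4\sigma^2},\qquad
\frac{\partial^2b}{\partial a\,\partial a'}
=\frac{aa'+8\sigma^2N}{8\sigma^2(aa'+4\sigma^2N)^{\frac32}}.
\]
The mixed derivative is of size $A^{-1}$ up to powers of $L$, and it is monotonic in $a'$.

Fix the residue class modulo $4\sigma$, and cover the support by
$\lesssim AX^{\frac12}H^{-2}$ squares of side $HX^{-2\delta}$.
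In each square, apply Cauchy's inequality with $a'$ outside.
For two values $a_1\ne a_2$ of $a$, the derivative of the resulting phase along the
progression is $\approx|l(a_1-a_2)|/A$ and is at most $X^{-\delta+o(1)}$.
By the Kusmin--Landau inequality, \eqref{k} and partial summation, the square contributes
\[
\lesssim\frac HA\Bigl(H^3+\frac{H^2A}{|l|}\Bigr)^{\frac12}\lesssim\frac{H^2}{(A|l|)^{\frac12}}.
\]
Summing over $l$ and the squares, we get $\lesssim HX^{\frac12}\cdot AH^{-\frac32}$.
Finally, $AH^{-\frac32}\le X^{-\frac32\epsilon}$.
\end{proof}

From now on $B\le X^{\frac5{12}}$, so that $P\ge X^{\frac1{12}}$.
Put $J=\max(1,K/P)=\max(1,B/H)$. Then $J\le X^{\frac1{36}}$, and
\begin{equation}\label{crucial}
K^3J^3\le BX^{-2\epsilon}.
\end{equation}
Indeed, if $J=1$ this follows from $K^3=X^{\frac13-3\epsilon}$, and otherwise
from $K^3B^2H^{-3}\le X^{-6\epsilon}$. We choose
\begin{gather*}
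D=\lceil KJ^2X^{\frac\epsilon2}\rceil,\qquad E=DP,\qquad S=E/J,\qquad
S_0=\lceil JPX^{\frac\epsilon2}\rceil,\\
h=\frac{JP}K=\max\Bigl(1,\frac PK\Bigr),\qquad
\varpi=\frac hE\asymp\frac1{K^2JX^{\frac\epsilon2}},\qquad Y=\varpi B.
\end{gather*}
By \eqref{crucial},
\begin{equation}\label{small}
Y\ge K,\qquad DK\varpi=J,\qquad D/B+D\varpi+K\varpi\ll X^{-\frac1{20}}.
\end{equation}

We now describe the weights in suitable coordinates. Let $\cD$ be the region
\[
B/3\le b\le4B,\qquad X/(2L)\le ab\le X-X/(4L^2).
\]
The estimates below persist if these constants are relaxed, so we may also use
them in small neighborhoods of $\cD$. On $\cD$, put
\[
\nu(a,b)=\nu_\sigma(a,b)=\sqrt{X-ab}+\sigma b,\qquad
\omega(a,b)=-\partial_a\nu=\frac b{2\sqrt{X-ab}}.
\]
Thus $\omega$ is of size $P^{-1}$ up to powers of $L$.
With $a^*=a-4\sigma\nu(a,b)$, we have $\nu_{-\sigma}(a^*,b)=\nu(a,b)$.
For $0<|d|\le D$, define
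\[
\xi_d(a,b)=\nu_{-\sigma}(a^*,b+d)-\nu_{-\sigma}(a^*,b).
\]
Write this difference as an integral of $\partial_b\nu_{-\sigma}$.
As $|\sigma|/P+D/B\ll X^{-\frac1{12}+o(1)}$, we find that
\begin{equation}\label{xi}
\xi_d(a,b)=-\frac{da}{2\sqrt{X-ab}}\exp\vartheta(a,b,d),\qquad
A^iB^{j+l}\partial_a^i\partial_b^j\partial_d^l\vartheta\ll X^{-\frac1{13}}.
\end{equation}
In particular, each of
\begin{equation}\label{xisize}
\xi_d,\quad A\,\partial_a\xi_d,\quad B\,\partial_b\xi_d,\quad
AB\,\partial_a\partial_b\xi_d,\quad B^2\partial_b^2\xi_d
\end{equation}
has constant sign and is of size $|d|P$ up to powers of $L$.

Substituting $s=\nu(a,b)+x/K$ and $v=\xi_d(a,b)+y/K$, we define
\[
\Omega(a,b,x)=w(a,b,s),\qquad
\Omega_d(a,b,x,y)=w(a,b,s)\,w(a+4\sigma v,b+d,s+v).
\]
Both functions are supported in $|x|,|y|\ll L$, and
\begin{equation}\label{Omega}
\partial_a^i\partial_b^j\partial_x^l\partial_y^m\,\Omega,\quad
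\partial_a^i\partial_b^j\partial_x^l\partial_y^m\,\Omega_d\ \ll\ X^{o(1)}A^{-i}B^{-j}.
\end{equation}
For $\Omega$, this holds because the argument of $W$ is
$x(2\sqrt{X-ab}+x/K)X^{-\frac12}$.
By \eqref{symmetry}, the second factor of $\Omega_d$ is the function $\Omega$
belonging to $-\sigma$, evaluated at $(a^*-4\sigma x/K,b+d,x')$, where
\[
x'=x+y+K\bigl(\nu_{-\sigma}(a^*,b+d)-\nu_{-\sigma}(a^*-4\sigma x/K,b+d)\bigr).
\]
The last term is smooth and $\ll X^{o(1)}|x|/P$, which gives the assertion for $\Omega_d$.

Put $\kappa=L^2/K$. We need three counting lemmas.

\begin{lemma}\label{lem:first}
Fix integers $b$ and $0<|d|\le D$. There are $\ll X^{o(1)}AK^{-2}$ integers $a$
with $(a,b)\in\cD$, $\|\nu(a,b)\|\le\kappa$ and $\|\xi_d(a,b)\|\le\kappa$.
\end{lemma}
\begin{proof}
Let $n$ be the integer nearest to $\sqrt{X-ab}$, and put $\phi(n)=\xi_d((X-n^2)/b,b)$.
Then $|ab+n^2-X|\ll L^2H$ and $\|\phi(n)\|\ll\kappa$.
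Each $n$ arises from $\ll L^2(1+H/B)$ values of $a$.
Up to powers of $L$, we have $|\phi'|\asymp|d|/B$ and $\phi''\ll|d|/(BX^{\frac12})$.
Since $KD\le B$, every arc of length $K^{-1}$ modulo $1$ contains $\phi(n)$ for
$\ll X^{\frac12+o(1)}/K$ values of $n$. This proves the lemma if $B\le H$,
because $X^{\frac12}H/(KB)=AK^{-2}$.

If $B>H$, we also use $\|(X-n^2)/b\|\ll L^2/J$.
Majorize the two conditions on $n$ by Fej\'er kernels of lengths
$\lceil JL^{-3}\rceil$ and $\lceil KL^{-3}\rceil$.
The constant term of the first kernel contributes $\ll X^{\frac12+o(1)}/(JK)$,
by the preceding paragraph. The other terms are exponential sums with phases
$l(X-n^2)/b+j\phi(n)$, where $0<|l|\le J$ and $|j|\le K$, and their coefficients have
total size $O(1)$. The second derivatives are of size $|l|/B$.
So each sum is
\[
\ll X^{\frac12}(J/B)^{\frac12}+B^{\frac12}\ll X^{\frac12}/(JK)=AK^{-2}
\]
by Lemma~\ref{lem:vdC} and \eqref{crucial}.
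\end{proof}

In the next two lemmas, $d$ and $d'$ are integers with
\begin{equation}\label{drange}
DX^{-\delta}<|d|,|d'|<D.
\end{equation}
Divide the $b$-axis into intervals $\cC$ of length $Y$, called cells.
For real $a$, say that an integer $b$ is \emph{admissible} for $(a,d)$ if
$(a,b)\in\cD$ and $\|\xi_d(a,b)\|\le\kappa$.
Let $z(a,d,\cC)$ be the number of admissible $b\in\cC$.
An admissible $b\in\cC$ is \emph{regular} if $z(a,d,\cC)\le X^{C_1\delta}Y/K$,
and \emph{irregular} otherwise. Here $C_1$ is a sufficiently large absolute constant.

\begin{lemma}\label{lem:irregular}
If $J>1$, there are no irregular $b$. In every case,
\[
\int\#\{b\text{ irregular for }(a,d)\}\,da\ll X^{-\delta}AB/K.
\]
\end{lemma}
\begin{proof}
If $J>1$, then $h=1$ and $|\partial_b\xi_d|\approx Y^{-1}$. Hence $z\lesssim1+Y/K\ll Y/K$.

For the second assertion, it suffices to prove
\begin{equation}\label{second}
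\int\sum_\cC z(a,d,\cC)^2\,da\lesssim\frac{AB}K\cdot\frac YK.
\end{equation}
A given $b$ is admissible for a set of $a$ of measure $\lesssim A/K$,
which settles the diagonal. Suppose that $b$ and $b+y$ are both admissible, where $1\le y\le Y$.
Then $\phi(a)=\xi_d(a,b+y)-\xi_d(a,b)$ is within $2\kappa$ of an integer $t$.
By \eqref{xisize}, $|\phi|\approx A|\phi'|\approx yE/B$.

If $t=0$, then $y\lesssim B/(KE)\le Y/K$, and the bound $A/K$ for the measure is enough.
There are $\lesssim yE/B$ possible values $t\ne0$.
Each confines $a$ to an interval of length $\lesssim AB/(KyE)$.
In this interval, the condition $\|\xi_d(a,b)\|\le\kappa$ holds on a set of measure
\[
\lesssim\Bigl(1+\frac B{Ky}\Bigr)\frac A{KE}\ll\frac{AB}{K^2yE}.
\]
Thus the values $t\ne0$ contribute $\lesssim AK^{-2}$ for each pair $(b,y)$,
and \eqref{second} follows.
\end{proof}

\begin{lemma}\label{lem:spacing}
Fix $a$. Consider the triples $(b,d,j)$ of integers such that $b$ is regular for
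$(a,d)$ and $1\le|j|\le KX^\delta$. The number $\cN$ of pairs of triples with
\[
|\xi_d(a,b)-\xi_{d'}(a,b')|\le2h,\qquad|j\omega(a,b)-j'\omega(a,b')|\le S^{-1}
\]
satisfies $\cN\lesssim Y^2D^2$.
\end{lemma}
\begin{proof}
Let $\cN'$ be the number of tuples $(d,d',j,j',\cC,\cC')$ which occur.
Regularity gives $\cN\lesssim(Y/K)^2\cN'$, so we must show that $\cN'\lesssim D^2K^2$.

Use $x=\log\omega(a,b)$ as a coordinate in place of $b$; we have $\partial x/\partial b\approx B^{-1}$.
Write $\log|\xi_d|=\log|d|+\Phi(x,d)$. With $n=\sqrt{X-ab}$, formula \eqref{xi} gives
\[
\Phi_x=\frac{X-n^2}{X+n^2}+O(X^{-\frac1{14}}),\qquad
\Phi_{xx}=\frac{4Xn^2(X-n^2)}{(X+n^2)^3}+O(X^{-\frac1{14}}).
\]
Hence $\Phi_x$ and $\Phi_{xx}$ are positive and $\approx1$, while $\Phi_d,\Phi_{xd}\ll B^{-1}$.

The two conditions of the lemma force $dd'>0$ and $jj'>0$.
Put $t=x-x'$ and note that $P/S=K\varpi$. The conditions imply
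\begin{gather}
\Bigl|\log\frac d{d'}+\Phi(x,d)-\Phi(x-t,d')\Bigr|\lesssim\varpi,\label{c1}\\
\Bigl|t+\log\frac j{j'}\Bigr|\lesssim\frac{K\varpi}{\max(|j|,|j'|)}.\label{c2}
\end{gather}
These inequalities remain valid on the square of side $\varpi$ centered at $(x,x')$.
For fixed $d,d',j,j'$, choose one such square for each pair of cells which occurs.
These squares overlap $\lesssim1$ times. Therefore $\varpi^2\cN'$ is $\lesssim$ the measure
of the set of $(x,t)$ satisfying \eqref{c1} and \eqref{c2}, summed over $d,d',j,j'$.

Fix $t$. If $d=d'$, then \eqref{c1} requires $|t|\lesssim\varpi$.
If $d\ne d'$, then \eqref{c1} and \eqref{small} require $1\le|d-d'|\lesssim D|t|$,
which leaves $\lesssim D^2|t|$ pairs. For such a pair, the function in \eqref{c1} has
$x$-derivative of constant sign and of size $\approx|t|$, because the error
$O(|d-d'|/B)$ is negligible by \eqref{small}.
So $x$ is confined to a set of measure $\lesssim\varpi/|t|$.
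The measure of the possible $x$, summed over $d,d'$, is therefore
\[
\lesssim D^2\varpi+D\cdot1_{|t|\lesssim\varpi}.
\]
The intervals \eqref{c2} have total length $\lesssim K^2\varpi$.
Only those with $j=j'$ meet the range $|t|\lesssim\varpi$, again by \eqref{small}. Hence
\[
\varpi^2\cN'\lesssim D^2K^2\varpi^2+DK\varpi\ll D^2K^2\varpi^2,
\]
since $DK\varpi=J\ge1$.
\end{proof}

For a positive integer $r$, define the averaging operator
\[
\Psi_rf(a)=\Psi_{\sigma,r}f(a)=\frac1r\sum_{t=1}^rf(a+4\sigma t).
\]
We now show that $\cT_\sigma$ depends essentially only on such averages.

\begin{lemma}\label{lem:high}
Let $|f_0|,|g|\le1$ and $f=f_0-\Psi_{S_0}f_0$. Then
$\cT_\sigma(f,g)\ll HX^{\frac12-\frac\delta3}$.
\end{lemma}
\begin{proof}
Apply Cauchy's inequality with $a-4\sigma s$ outside, and then
Lemma~\ref{lem:vdC}\,(i) in the variable $b$. We obtain
\[
|\cT_\sigma(f,g)|^2\ll\frac{AB}D\sum_{|d|<D}\Bigl(1-\frac{|d|}D\Bigr)\cG_d,
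\]
where
\[
\cG_d=\sum_{a,b,s,v}f(a)\overline{f(a+4\sigma v)}\,w(a,b,s)\,w(a+4\sigma v,b+d,s+v).
\]
It suffices to bound the sum over $d$ by
\begin{equation}\label{goal}
X^{-\delta+o(1)}ABDK^{-2}.
\end{equation}
For $d=0$, only $v=0$ occurs, and \eqref{mass} is sufficient since $D\ge KX^{\frac\epsilon2}$.
For $0<|d|\le DX^{-\delta}$, Lemma~\ref{lem:first} is sufficient.
We may thus assume \eqref{drange}.

\emph{Step 1: localization.}
Insert the factor $1=S^{-1}\int1_{a_0\le a<a_0+S}\,da_0$. In the weight
\[
\Omega_d\bigl(a,b,K(s-\nu(a,b)),K(v-\xi_d(a,b))\bigr),
\]
replace $\nu$ by its linear approximation at $a_0$, and replace $a$ by $a_0$ elsewhere.
By \eqref{crucial}, the last two arguments change by
\[
\ll X^{o(1)}K\Bigl(\frac{S^2X^{\frac12}}{A^2}+\frac{SE}A\Bigr)
\ll X^{\epsilon+o(1)}\Bigl(\frac{K^3J^2}{X^{\frac12}}+\frac{K^3J^3}B\Bigr)\ll X^{-\epsilon+o(1)},
\]
and $S/A$ is smaller still. By \eqref{Omega} and Lemma~\ref{lem:first},
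the total error is within \eqref{goal}.

From now on, $\nu,\omega,\xi_d$ are evaluated at $(a_0,b)$, and $a$ runs over $[a_0,a_0+S)$.
Only those $b$ which are admissible for $(a_0,d)$ occur, and $v$ is the integer
nearest to $\xi_d$. By Poisson summation, the sum of the new weight over $s$ equals
\begin{equation}\label{modes}
\frac1K\sum_{j\in\mathbb Z}\widehat\Omega_d\Bigl(a_0,b,\frac jK,K(v-\xi_d)\Bigr)
e\bigl(j\omega(a-a_0)-j\nu\bigr),
\end{equation}
where the transform is taken in $x$. The terms $|j|>KX^\delta$ are negligible.
As $a_0\le2A$, a contribution $\ll X^{-\delta}SBDK^{-2}$ for each $a_0$ is acceptable.

\emph{Step 2: the term $j=0$.}
Fix $d$. Put $F(b,y)=\int\Omega_d(a_0,b,x,y)\,dx$ and
$m(v)=\sum_bF(b,K(v-\xi_d))$. The contribution in question is
\[
\frac1K\sum_af(a)\sum_vm(v)\overline{(f_0-\Psi_{S_0}f_0)(a+4\sigma v)}.
\]
The inner sum involves $f_0$ only on an interval of length $\lesssim E$.
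By Parseval's identity, the whole expression is
\begin{equation}\label{zero}
\lesssim\frac{(SE)^{\frac12}}K\sup_{0<|\zeta|\le\frac12}|\widehat m(\zeta)|\min(1,S_0|\zeta|).
\end{equation}
Poisson summation in $v$ gives
\[
\widehat m(\zeta)=\frac1K\sum_{l\in\mathbb Z}\sum_b
\widehat F\Bigl(b,\frac{l+\zeta}K\Bigr)e(-(l+\zeta)\xi_d).
\]
We may assume $|l|\le KX^\delta$. By \eqref{xisize}, \eqref{Omega} and the second derivative test,
the sum over $b$ is $\lesssim(|l+\zeta|E)^{\frac12}+B(|l+\zeta|E)^{-\frac12}$. Hence
\[
\widehat m(\zeta)\lesssim(KE)^{\frac12}+B(KE)^{-\frac12}+BK^{-1}(E|\zeta|)^{-\frac12}.
\]
Since $E=JS$, the quantity \eqref{zero} is
\[
\lesssim\frac{SB}{K^2}\Bigl(\frac{JK^3E}{B^2}+\frac{JK}E+\frac{JS_0}E\Bigr)^{\frac12}
\ll\frac{SB}{K^2}\Bigl(\frac{KP}B+\frac1P+\frac1K\Bigr)^{\frac12}
\ll\frac{SB}{K^2}X^{-\frac1{36}}.
\]
This is acceptable after summation over $d$.

\emph{Step 3: the terms $j\ne0$ with irregular $b$.}
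Here $J=1$ by Lemma~\ref{lem:irregular}, so $P\ge K$.
The inequality $\|\nu-\omega(a-a_0)\|\le\kappa$ has
$\ll(1+S\omega)(1+\kappa/\omega)\ll X^{o(1)}S/K$ solutions $a$.
Therefore, for each $(b,d)$, the full sum \eqref{modes} contributes $\ll X^{o(1)}S/K$.
The same bound holds for its term $j=0$, and hence for the difference.
By Lemma~\ref{lem:irregular}, the total is within \eqref{goal}.

\emph{Step 4: the terms $j\ne0$ with regular $b$.}
These contribute
\[
\lesssim\frac1K\sum_{(b,d,j)}\Bigl|\sum_af(a)\overline{f(a+4\sigma v)}e(j\omega a)\Bigr|,
\]
where $(b,d,j)$ runs over the triples of Lemma~\ref{lem:spacing}.
The second copy of $f$ may be restricted to an interval of length $\lesssim E$.
Since $|j\omega|\lesssim K/P=J/h$, the frequencies fall into $\lesssim J$ intervals of
length $\frac1{2h}$. Apply Lemma~\ref{lem:TF} to each interval, and add the results
by Cauchy's inequality. By Lemma~\ref{lem:spacing}, we obtain
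\[
\lesssim\frac1K\Bigl(\frac{JS\cN}h\Bigr)^{\frac12}(SE)^{\frac12}
\lesssim\frac{SBD}K(J\varpi)^{\frac12}\ll\frac{SBD}{K^2}X^{-\frac\epsilon4}.
\]
This is acceptable, and the lemma follows.
\end{proof}

It remains to evaluate the form on the averages.

\begin{lemma}\label{lem:low}
Let $|f|,|g|\le1$, $F=\Psi_{S_0}f$ and $G=\Psi_{S_0}g$. Then
\[
\cT_\sigma(F,G)-\cT_\sigma^0(f,g)\lesssim HX^{\frac12-\frac\epsilon4}.
\]
\end{lemma}
\begin{proof}
The functions $F$ and $G$ change by $O(S_0^{-1})$ under a shift by $4\sigma$.
Replace $a$ by $a+4\sigma t$, and average over
$1\le t\le S_1=\lceil JPX^{\frac\epsilon4}\rceil$.
In every non-zero term, $s=\nu(a,b)+O(S_1)$. So, by \eqref{mass} and up to an acceptable error,
$\cT_\sigma(F,G)$ equals
\[
\sum_{a,b}F(a)\overline{G(a-4\sigma\lfloor\nu(a,b)\rfloor)}\cdot
\frac1{S_1}\sum_{t\le S_1}\sum_sw(a+4\sigma t,b,s).
\]
We may replace the last weight by $\Omega(a,b,K(s-\nu+4\sigma\omega t))$.
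The resulting error in the sum over $s$ is
$\lesssim KS_1^2X^{\frac12}A^{-2}+S_1/A\ll K^{-1}X^{-\epsilon}$.
After Poisson summation in $s$, the average over $t$ becomes $\int w(a,b,s)\,ds$,
apart from a negligible tail and an error
\[
\lesssim\frac1K\sum_{1\le j\le KX^\delta}\min\Bigl(1,\frac1{S_1\|4\sigma j\omega\|}\Bigr).
\]
As a function of $b$, the quantity $4|\sigma|j\omega$ has size $\approx j/P$ and
derivative $\approx j/(PB)$. Summed over $b$, the error is therefore
\[
\lesssim\frac1K\sum_{1\le j\le KX^\delta}\Bigl(1+\frac jP\Bigr)\Bigl(1+\frac{PB}{jS_1}\Bigr)
\lesssim J+\frac{B(P+K)}{KS_1}\ll\frac BKX^{-\frac\epsilon4}.
\]
We are left with
\[
\sum_aF(a)\sum_b\overline{G(a-4\sigma\lfloor\nu(a,b)\rfloor)}\int w(a,b,s)\,ds.
\]
If $b$ moves by at most $1$, the summand changes by $\lesssim K^{-1}(P/S_0+1/B)$.
So the sum over $b$ may be replaced by an integral.
We may also replace $\lfloor\nu\rfloor$ by $\lfloor s\rfloor$. This gives
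$\sum_aF(a)\int\overline{G(a-4\sigma\lfloor s\rfloor)}\,k(a,s)\,ds$.
Finally, transfer the two averages from $f,g$ to $k$.
By \eqref{k}, the result differs from $\cT^0_\sigma(f,g)$ by $\lesssim HS_0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
By Lemma~\ref{lem:large}, we may assume $B\le X^{\frac5{12}}$.
With $F,G$ as in Lemma~\ref{lem:low}, the symmetry \eqref{symmetry} gives
\[
\cT_\sigma(f,g)=\cT_\sigma(F,G)+\cT_\sigma(f-F,g)+\overline{\cT_{-\sigma}(g-G,F)}.
\]
Apply Lemma~\ref{lem:low} to the first term and Lemma~\ref{lem:high} to the other two.
In the last term the average is taken in the opposite direction.
This does not affect \eqref{zero}, the only place where its form was used.
\end{proof}

\section{Completion of the proof}\label{sec:proof}

We first deduce the bilinear estimate from Lemma~\ref{lem:key}.

\begin{lemma}\label{lem:II}
Let $X^{\frac13}L^{-2}\le B\le X^{\frac12}Z^{-20}$.
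Suppose that $|\alpha|,|\beta|\le\tau$ and that $\beta$ is supported on $b\sim B$.
If $C_0$ is sufficiently large, then
\[
\cE(\alpha*\beta)\ll HX^{\frac12}L^{-10}.
\]
\end{lemma}
\begin{proof}
We may assume that $\alpha$ is supported on $[1,A]$.
Let $0\le\phi\le1$ be smooth, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$.
Write $\alpha=\alpha^\sharp+f$ on $\mathbb Z$, where
\[
\widehat{\alpha^\sharp}(\zeta)=\widehat\alpha(\zeta)
\sum_{q\le Z}\ \sumstar_{y\bmod q}\phi\Bigl(T\Bigl\|\zeta-\frac yq\Bigr\|\Bigr).
\]
The sum of $|\alpha|$ over any interval of length $T$ is $O(TL)$.
Thus $\alpha^\sharp(a)$ is a sum of at most $Z^2$ terms $e(ya/q)F(a)$ with $F^{(j)}\ll LT^{-j}$.
Splitting into residue classes, we get
$\cE(\alpha^\sharp*\beta)\ll HX^{\frac12}LZ^{-7}$ from Lemma~\ref{lem:I}.
The remaining function satisfies
\[
\|f\|_2^2\ll AL^3,\qquad|f|\ll|\alpha|+Z^2L,
\]
and $\widehat f$ vanishes within $T^{-1}$ of every fraction with denominator at most $Z$.

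Consider first the contribution of $\theta^\sharp$ to $\cE(f*\beta)$.
We may replace $u(N-ab)$ by $u(X-ab)$ with a power-saving error. We then have to bound
\begin{equation}\label{model}
\sum_{N\in I}\Bigl|\sum_{r\le Q}\ \sumstar_{y\bmod r}\gamma(y,r)e\Bigl(-\frac{yN}r\Bigr)
\sum_b\beta(b)\,c_b\Bigl(\frac{yb}r\Bigr)\Bigr|,
\end{equation}
where $c_b(\zeta)=\sum_af(a)u(X-ab)e(a\zeta)$.
The weight $u(X-ab)$ is smooth on the scale $AL^{-2}\ge TZ$.
Hence $c_b(yb/r)\ll PZ^{-1000}$ if $r\le Z$, and these terms are negligible.
For $r>Z$, we use the Mellin representation
$u(X-m)=X^{-\frac12}\int\psi(t)m^{it}\,dt$, in which $\int|\psi|\ll L^{O(1)}$.
For fixed $t$, put $c(\zeta)=\sum_{1\le a\le A}f(a)a^{it}e(a\zeta)$.
Write $q=r/(r,b)$. As $y$ varies, $yb/r$ takes each reduced value with denominator $q$
at most $(r,b)$ times. Thus
\[
\sum_{Z<r\le Q}\frac1r\sumstar_{y\bmod r}\Bigl|\sum_b\beta(b)b^{it}c\Bigl(\frac{yb}r\Bigr)\Bigr|^2
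\ll B^2L^3\sum_{Z<r\le Q}\frac1r\sum_{q\mid r}\ \sumstar_{y\bmod q}\Bigl|c\Bigl(\frac yq\Bigr)\Bigr|^2,
\]
by Cauchy's inequality in $b$, since $O(Bq/r)$ values of $b$ have $(r,b)=r/q$.
We apply this after removing the terms with $q\le Z$, which are negligible in
\eqref{model} for the reason already given. Then only $q>Z$ occurs on the right,
and $\sum_{r\le Q,\,q\mid r}r^{-1}\ll L/Z$.
By the large sieve, the right-hand side is $\ll A^2B^2L^{O(1)}Z^{-1}$.
A second application of the large sieve, in $N$, shows that \eqref{model} is
$\ll HX^{\frac12}L^{O(1)}Z^{-\frac12}$.

The contribution of $\theta$ is at most
\[
\mathcal B=\sum_{N\in I}\sum_{b\sim B}\tau(b)
\sum_{\substack{x\bmod2b\\x^2\equiv N\,(\mathrm{mod}\,b)}}
\Bigl|\sum_{n\equiv x\,(\mathrm{mod}\,2b)}U(n)f\Bigl(\frac{N-n^2}b\Bigr)\Bigr|.
\]
Apply Cauchy's inequality, using \eqref{local}, and insert the majorants
$V(b/B)$ and $W((N-X)/H)$. Then apply Lemma~\ref{lem:vdC}\,(i) with $M=Z^{10}$
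to the inner sum, which has $O(P)$ terms. If $a=(N-n^2)/b$ and $s=n+\sigma b$,
then replacing $n$ by $n+2\sigma b$ replaces $a$ by $a-4\sigma s$. Therefore
\begin{equation}\label{B}
\mathcal B^2\ll L^{O(1)}HX^{\frac12}\cdot\frac1M\sum_{|\sigma|<M}|\cT_\sigma(f,f)|,
\end{equation}
where $\cT_0$ is defined by the same formula as before.
By Shiu's theorem~\cite{Shiu}, the sum of $\tau^3$ over an interval of length $O(H)$ in $[1,X]$
is $O(HL^7)$. Hence $\cT_0(f,f)\ll HX^{\frac12}Z^4L^{O(1)}$.

For $\sigma\ne0$, Lemma~\ref{lem:key} allows us to replace $\cT_\sigma$ by $\cT^0_\sigma$,
since $f\ll X^{o(1)}$. With $S_2=\lfloor X^{\frac12}/Z\rfloor$, the bounds \eqref{k} give
\begin{equation}\label{T0}
\cT^0_\sigma(f,f)\ll L^{O(1)}\frac{HX^{\frac12}}A\|f\|_2
\bigl(\|\Psi_{\sigma,S_2}f\|_2+Z^{-1}\|f\|_2\bigr).
\end{equation}
Suppose $\widehat f(\zeta)\ne0$. We claim that $\|4\sigma\zeta\|\le Z/S_2$ for only
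$O(M/Z)$ integers $|\sigma|<M$. This is clear unless two of them differ by some
$1\le r\le Z/4$. In that case $T^{-1}<\|4r\zeta\|\le2Z/S_2$.
Each residue class modulo $r$ then contains $\ll1+ZT/S_2\ll Z^4$ such $\sigma$,
which proves the claim.

For all other $\sigma$, the Fourier multiplier of $\Psi_{\sigma,S_2}$ at $\zeta$ is $O(Z^{-1})$.
By Parseval's identity,
\[
\frac1M\sum_{|\sigma|<M}\|\Psi_{\sigma,S_2}f\|_2^2\ll Z^{-1}\|f\|_2^2.
\]
Together with \eqref{B} and \eqref{T0}, this gives
$\mathcal B\ll HX^{\frac12}L^{O(1)}Z^{-\frac14}$.
The lemma follows on taking $C_0$ large.
\end{proof}

We also need linear sums in which the long variable is sifted.
The argument is that of the fundamental theorem of Harman's sieve~\cite[Chapter~3]{Harman}.

\begin{lemma}\label{lem:sifted}
Let $|\lambda|\le L$ be supported on $[1,X^{\frac13}]$, and let $i\in\{0,1\}$. Then
\[
\cE\bigl(\lambda*(\iota\log^i)\bigr)\ll HX^{\frac12}L^{-1}.
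\]
\end{lemma}
\begin{proof}
Let $\Pi$ be the product of the primes up to $X^{\frac1{10}}$. The function in question is
\[
m\longmapsto\sum_{rdt=m,\ d\mid\Pi}\lambda(r)\mu(d)(\log dt)^i.
\]
For the terms with $rd\le X^{\frac13}$, put $b=rd$, divide its range dyadically, and use
Lemma~\ref{lem:I} with $F(t)=1$ or $F(t)=L^{-1}\log t$.

Let $p_-(d)$ and $p_+(d)$ be the least and greatest prime factors of $d$, with $p_+(1)=1$.
If $rd>X^{\frac13}$, there is a unique factorization $d=d_1d_2$ such that $d_1>1$,
\[
p_+(d_2)<p_-(d_1),\qquad\frac{rd_1}{p_-(d_1)}\le X^{\frac13}<rd_1.
\]
Put $b=rd_1$ and $a=d_2t$, so that $X^{\frac13}<b\le X^{\frac{13}{30}}$ and
$\log dt=\log d_1+\log a$. The condition linking $d_1$ and $d_2$ is detected by
\[
\int_0^1e\bigl(\zeta(p_-(d_1)-p_+(d_2))\bigr)\sum_{1\le l\le X}e(-l\zeta)\,d\zeta,
\]
where the sum over $l$ has $L^1$ norm $O(L)$. For each $\zeta$, we obtain $O(L)$ dyadic
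bilinear sums, with coefficients $O(L\tau(a))$ and $O(L^2\tau(b))$.
Lemma~\ref{lem:II} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:red}, it suffices to bound $\cE(\iota\Lambda)$.
Let the subscripts $\le$ and $>$ denote restriction to the integers $\le X^{\frac13}$
and $>X^{\frac13}$, respectively. For arguments exceeding $X^{\frac13}$, Vaughan's identity reads
\[
\Lambda=\mu_{\le}*\log-(\mu_\le*\Lambda_\le)_\le*1-(\mu_\le*\Lambda_\le)_>*1+\Lambda_>*(\mu_>*1).
\]
Multiply by $\iota$, which distributes over the convolutions.
The first two terms are covered by Lemma~\ref{lem:sifted}.

On $[1,X]$ we have $\iota\tau\ll1$. Hence each of the last two terms is $O(L)$ times a
convolution $\alpha*\beta$, where $\alpha$ is $\iota$ or $\iota\Lambda_>/L$, and $|\beta|\le\iota$.
Since $X/L\le ab\le X$, both variables are at least $X^{\frac13}/L$.
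If $a\le X^{\frac12}Z^{-21}$, we divide the range of $a$ dyadically and apply
Lemma~\ref{lem:II} with the two factors interchanged.
If $a>X^{\frac12}Z^{21}$, then $b<X^{\frac12}Z^{-21}$, and Lemma~\ref{lem:II} applies
after a dyadic division of the range of $b$.
The remaining values of $a$ are covered by Lemma~\ref{lem:middle}. Altogether,
\[
\cE(\iota\Lambda)\ll HX^{\frac12}L^{-1}\log L.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:almost}]
The set $I$ contains at most one square. By Lemma~\ref{lem:sing}, we may confine
ourselves to non-squares with $\Sing(N)\gg(\log L)^{-1}$.
By Theorem~\ref{thm:main}, the inequality
$|R(N)-\Sing(N)\sqrt N|>\Sing(N)\sqrt NL^{-\frac12}$ holds for
$\ll HL^{-\frac12}(\log L)^2\ll HL^{-\frac13}$ of them.
\end{proof}

\section{Comparison of the exponents}\label{sec:comparison}

We indicate where the exponent $\frac7{18}$ comes from, ignoring factors $X^\epsilon$.
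Write $H=X^\Theta$ with $\Theta<\frac12$.
Condition \eqref{crucial} and Lemma~\ref{lem:large} cover, respectively, the ranges
\[
X^{\frac32-3\Theta}<B<X^{3\Theta-\frac34}\qquad\text{and}\qquad
X^{1-\frac32\Theta}<B<X^{\frac12}.
\]
Vaughan's identity requires the first range to begin below $X^{\frac13}$ and to overlap the second.
Each of these two requirements is equivalent to $\Theta>\frac7{18}$,
and at that value the ranges meet at $X^{\frac5{12}}$.
Our argument therefore does not reach the exponent of Theorem~\ref{thm:B},
which concerns only the mean of $R(N)$.

When $b$ is within a power of $L$ of $X^{\frac12}$, a residue class modulo $2b$ contains
too few values of $n$ for the differencing in Lemma~\ref{lem:II}.
There we rely on the sieve bound of Lemma~\ref{lem:middle}.
This is the source of the factor $\log\log X/\log X$ in Theorem~\ref{thm:main}.

\begin{thebibliography}{99}

\bibitem{Banks}
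W. D. Banks, \emph{The Alp\"oge--Claude proof of the Riemann hypothesis},
arXiv:2612.09198.

\bibitem{BI}
E. Bombieri and H. Iwaniec, \emph{On the order of $\zeta(\frac12+it)$},
Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{13} (1986), 449--472.

\bibitem{Burgess}
D. A. Burgess, \emph{On character sums and $L$-series. II},
Proc. London Math. Soc. (3) \textbf{13} (1963), 524--536.

\bibitem{GK}
S. W. Graham and G. Kolesnik, \emph{Van der Corput's Method of Exponential Sums},
Cambridge University Press, 1991.

\bibitem{GS}
A. Granville and K. Soundararajan, \emph{The distribution of values of $L(1,\chi_d)$},
Geom. Funct. Anal. \textbf{13} (2003), 992--1028.

\bibitem{GMPP}
L. Grimmelt, J. Merikoski, M. Pandey and A. Pascadi,
\emph{Primes and the M\"obius function over quadratic polynomials}, arXiv:2610.41356.

\bibitem{HL}
G. H. Hardy and J. E. Littlewood,
\emph{Some problems of `Partitio Numerorum'; III}, Acta Math. \textbf{44} (1923), 1--70.

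\bibitem{Harman}
G. Harman, \emph{Prime-Detecting Sieves}, Princeton University Press, 2007.

\bibitem{IK}
H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory},
American Mathematical Society, 2004.

\bibitem{LZ}
A. Languasco and A. Zaccagnini, \emph{Short intervals asymptotic formulae for binary
problems with primes and powers, I: density $3/2$},
Ramanujan J. \textbf{42} (2017), 371--383.

\bibitem{Miech}
R. J. Miech, \emph{On the equation $n=p+x^2$},
Trans. Amer. Math. Soc. \textbf{130} (1968), 494--512.

\bibitem{Mikawa}
H. Mikawa, \emph{On the sum of a prime and a square},
Tsukuba J. Math. \textbf{17} (1993), 299--310.

\bibitem{Montgomery}
H. L. Montgomery, \emph{Topics in Multiplicative Number Theory},
Lecture Notes in Math. 227, Springer, 1971.

\bibitem{PP}
A. Perelli and J. Pintz, \emph{Hardy--Littlewood numbers in short intervals},
J. Number Theory \textbf{54} (1995), 297--308.

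\bibitem{PA}
J. Pintz and I. Alth\"ofer, \emph{A prime plus a square: a conditional $11/20$ upper bound},
arXiv:2610.21655.

\bibitem{Shiu}
P. Shiu, \emph{A Brun--Titchmarsh theorem for multiplicative functions},
J. Reine Angew. Math. \textbf{313} (1980), 161--170.

\bibitem{Suzuki}
Y. Suzuki, \emph{On the sum of a prime power and a power in short intervals},
arXiv:1807.10150.

\bibitem{Zhao}
G. Zhao, \emph{The exceptional set of a prime and a square}, arXiv:2609.24051.

\end{thebibliography}
\end{document}
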